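\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[Galois groups of Cappell--Shaneson matrices]
{Cappell--Shaneson matrices have\\ exponentially large Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix $A\in SL_n(\Z)$ is a Cappell--Shaneson matrix if its mapping torus has the homology of $S^1\times S^n$. Examples are known for $n\leq 7$, and Cappell has asked whether they exist for every $n$. We give a partial negative answer. The Galois group of the characteristic polynomial of such a matrix has order at least $2^{n/2}/(19n^{3/2})-1$, and the polynomial is not solvable by radicals if $n$ has a prime factor greater than $47$. Both statements come from a lower bound for the torsion in the homology of a mapping torus. For matrices with large Galois group, such as $S_n$, the question remains open.
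\end{abstract}

\maketitle

\section{Introduction}

Cappell and Shaneson found the first inequivalent knots with the same complement by doing surgery on torus bundles over the circle \cite{CS}. The input for their construction is a matrix $A\in SL_n(\Z)$ such that
\begin{equation}\label{defCS}
\det\big(1-\ext^kA\big)=\pm1\quad\text{for $1\leq k\leq n-1$,}
\end{equation}
and these are now called \emph{Cappell--Shaneson matrices}. Each gives two $(n-1)$-knots in homotopy $(n+1)$-spheres with diffeomorphic exteriors, and the knots are inequivalent when $n\geq3$ and $A$ has no negative eigenvalue.

Solutions of \eqref{defCS} become scarce as $n$ grows. Cappell and Shaneson gave examples for $n\leq5$, and Gu and Jiang found some for $n=6$ and $n=7$. Cappell has asked whether they exist for every $n\geq 4$, and so has Ruberman (see \cite[\S1]{EIP} for this history). The closest work to ours is that of Endo, Iwaki and Pajitnov \cite{EIP,EIP2}. They list all the characteristic polynomials for $n=4$ and $n=5$, construct infinite families for $n=6$, and report some computer-assisted non-existence results for $n=8$. For general $n$ they obtain congruence conditions, one of which we use below. As far as we know, the only obstructions previously available for all large $n$ were of this kind.

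Here we give an obstruction which comes from the complex absolute values. Write $G$ for the Galois group of the characteristic polynomial $f$ of a Cappell--Shaneson matrix. We prove in Theorem~\ref{thm-CS} that
\[
|G|+1\geq \frac{2^{n/2}}{19\,n^{3/2}}.
\]
It follows that an eigenvalue cannot generate a normal extension of $\Q$ if $n\geq35$, that $f$ is not solvable by radicals if $n$ has a prime factor greater than $47$, and that a primitive $G$ must contain the alternating group if $n\geq200$. We also show, with no hypothesis on $G$, that some proper subproduct of the eigenvalues must be doubly exponentially close to $1$. For $n\geq50$ this rules out all matrices with just one eigenvalue outside the unit circle.

These results fall short of a complete answer to Cappell's question. They answer it negatively within each of the classes just described, but we are not able to exclude all matrices with $G=S_n$. Remark~\ref{rem-limit} explains where the argument stops.

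Our results rest on an inequality which does not require \eqref{defCS}. Suppose that $f$ is irreducible and that the products of different sets of eigenvalues are different, apart from the coincidence forced by $\det A=1$. Let $D$ be the largest degree of these products over $\Q$, let $h$ be the logarithm of the Mahler measure of $f$, and let $R$ be the order of the torsion in the homology of the mapping torus. We show that
\[
\log R\geq 2^nh\Big(\frac{n-2l}{2\pi n^{3/2}}-\frac{3(D+1)}{2^{l}}\Big)\quad\text{for every integer $l$ with $1\leq l\leq n/2$.}
\]
To prove this, we view $2^{-n}\log R$ as the average of $\log|1-\lambda|$ over a random product $\lambda$ of eigenvalues, and compare it with the average over a random quotient of two shorter products. The second average is non-negative because it is a multiple of the logarithm of a positive integer, and Fourier analysis shows that, after smoothing, the first is strictly larger.

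Two of the ingredients are borrowed. Dominating the Fourier transform of a random sum by that of a lazier sum is an idea from the theory of concentration functions and random matrices; it is due to Hal\'asz \cite{H} and Kahn, Koml\'os and Szemer\'edi \cite{KKS}, and the version which gives the base $\sqrt2$ is close to that of Bourgain, Vu and Wood \cite{BVW}. Smoothing a logarithmic energy over small circles and then using integrality is a device from quantitative equidistribution, as in the work of Favre and Rivera-Letelier \cite{FRL}.

\section{Products of eigenvalues}

\subsection{Mapping tori}
Let $n\geq2$ and $A\in SL_n(\Z)$. We write $f$ for the characteristic polynomial of $A$, $\lambda_1,\dots,\lambda_n$ for its complex roots, and $G$ for its Galois group. For a subset $S$ of $[n]:=\{1,\dots,n\}$ we set $\lambda_S:=\prod_{i\in S}\lambda_i$. These are algebraic units, and $\lambda_\emptyset=\lambda_{[n]}=1$. We call $S$ \emph{proper} if it is neither $\emptyset$ nor $[n]$. The eigenvalues of $\ext^kA$ are the $\lambda_S$ with $|S|=k$, and hence
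\begin{equation}\label{defR}
R:=\prod_{k=1}^{n-1}\big|\det\big(1-\ext^kA\big)\big|=\prod_{S\text{ proper}}|1-\lambda_S|.
\end{equation}
Thus $A$ is a Cappell--Shaneson matrix if and only if $R=1$, and if and only if $1-\lambda_S$ is an algebraic unit for every proper $S$.

\begin{remark}
The Wang sequence for the mapping torus $M_A$ of $A:\T^n\to\T^n$ breaks into short exact sequences
\[
0\to\coker\big(1-\ext^kA\big)\to H_k(M_A;\Z)\to\ker\big(1-\ext^{k-1}A\big)\to0.
\]
So when $R\neq0$, it is the order of the torsion subgroup of $H_*(M_A;\Z)$. The manifold $M_A$ has the homology of $S^1\times S^n$ exactly when $R=1$.
\end{remark}

We say that $A$ is \emph{dissociated} if $f$ is irreducible over $\Q$, and $\lambda_S=\lambda_T$ only when $S=T$ or $\{S,T\}=\{\emptyset,[n]\}$. The next lemma is essentially in \cite[\S3]{EIP}, where it is shown that $f$ is primitive modulo $2$. We repeat the argument because we need the conclusion in a different form.

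\begin{lemma}\label{lem-mod2}
If $R$ is odd, then $A$ is dissociated and $G$ contains an $n$-cycle.
\end{lemma}

\begin{proof}
Choose a prime above $2$ in the splitting field of $f$, and write $\theta_i$ and $\theta_S$ for the reductions of $\lambda_i$ and $\lambda_S$. Since $R$ is odd, $\theta_S\neq1$ for proper $S$. Every factor of $f$ modulo $2$ has constant term $1$, so its roots have product $1$. Hence $f$ is irreducible modulo $2$. It follows that $f$ is irreducible over $\Q$ and that the Frobenius element is an $n$-cycle.

We can now number the roots so that $\theta_i=\theta^{2^{i-1}}$, where $\theta:=\theta_1$. Then $\theta_S=\theta^{r(S)}$ for $r(S):=\sum_{i\in S}2^{i-1}$, and $r$ is a bijection of the subsets of $[n]$ onto $\{0,\dots,2^n-1\}$. So $\theta$ has order exactly $2^n-1$, and $\lambda_S=\lambda_T$ implies that $r(S)\equiv r(T)$ modulo $2^n-1$.
\end{proof}

\begin{lemma}\label{lem-blocks}
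Suppose that $A$ is a Cappell--Shaneson matrix and that $G$ preserves a partition of $[n]$ into $m\geq2$ blocks. Then there is a Cappell--Shaneson matrix in $SL_m(\Z)$ whose Galois group is a quotient of the group induced by $G$ on the set of blocks.
\end{lemma}

\begin{proof}
Call the blocks $B_1,\dots,B_m$. The polynomial $\prod_j(x-\lambda_{B_j})$ has integer coefficients, and its companion matrix has determinant $1$. Every proper subproduct of its roots is $\lambda_S$ for some proper $S$, and $1-\lambda_S$ is a unit. An element of $G$ which fixes every block fixes every $\lambda_{B_j}$.
\end{proof}

\subsection{Logarithms and heights}
We take logarithms in the group $\Gamma:=\C/2\pi i\Z$, and write $\|w\|$ for the distance from $w$ to $0$ in $\Gamma$. We set
\[
z_i:=\log\lambda_i,\quad z_S:=\log\lambda_S=\sum_{i\in S}z_i\quad\text{and}\quad x_i:=\re z_i.
\]
Since $\sum_ix_i=0$, the logarithm of the Mahler measure of $f$ is
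\[
h:=\sum_{i=1}^n\max(x_i,0)=\frac12\sum_{i=1}^n|x_i|,
\]
and $|\re z_S|\leq h$ for every $S$.

\begin{lemma}\label{lem-smyth}
If $n\geq3$ and $A$ is dissociated, then $h>0.28$, and hence $\log2<\frac52h$.
\end{lemma}

\begin{proof}
Smyth's theorem \cite{S} says that a non-zero algebraic integer which is not conjugate to its inverse has Mahler measure at least the real root $1.3247\ldots$ of $x^3-x-1$. We have $\lambda_1^2\neq1$ because $f$ is irreducible, and $\lambda_1\lambda_j\neq1$ for $j\neq1$ because $\{1,j\}$ is proper. So the theorem applies to $\lambda_1$.
\end{proof}

It is convenient to replace $\log|1-e^w|$ by the even function $g:\Gamma\to[-\infty,\infty)$ defined for $w=x+iy$ by
\begin{equation}\label{defg}
g(w):=\log\Big|2\sinh\frac w2\Big|=\log|1-e^w|-\frac x2=\frac{|x|}2+\log\big|1-e^{-|x|+iy}\big|.
\end{equation}
The following is a form of Liouville's inequality.

\begin{lemma}\label{lem-liouville}
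Suppose that $\alpha\neq1$ is an algebraic unit of degree at most $d$, and that every conjugate $\alpha'$ of $\alpha$ satisfies $\big|\log|\alpha'|\big|\leq b$. Then
\[
\|\log\alpha\|\geq\exp\big(-d(\log2+b/2)\big).
\]
\end{lemma}

\begin{proof}
Put $B:=\log2+b/2$. Since $\alpha$ is a unit, the numbers $\log|\alpha'|$ have sum $0$. So the sum of the $g(\log\alpha')$ is the logarithm of the absolute norm of $1-\alpha$, and is non-negative. Each term is at most $B$ by \eqref{defg}, and hence $g(\log\alpha)\geq-(d-1)B$. We may assume that $\|\log\alpha\|\leq1$. Since $|2\sinh(w/2)|\leq2|w|$ for $|w|\leq1$, we then have $\|\log\alpha\|\geq\frac12e^{-(d-1)B}\geq e^{-dB}$.
\end{proof}

\section{The lower bound for the torsion}

In this section $n\geq3$ and $A\in SL_n(\Z)$ is dissociated. We define
\[
\delta:=\min\{\|z_S\|:S\text{ is proper}\}\quad\text{and}\quad D:=\max_S\,[\Q(\lambda_S):\Q].
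\]
Then $\delta>0$ and $n\leq D\leq|G|$. We first bound $R$ in terms of $\delta$, and then use Lemma~\ref{lem-liouville} to replace $\delta$ by $D$.

\begin{prop}\label{prop-main}
Suppose that $0<\epsilon\leq\min(\delta/2,2^{-n})$ and that $l$ is an integer with $1\leq l\leq n/2$. Then
\begin{equation}\label{eq-main}
\frac{\log R}{2^n}\geq\frac{(n-2l)h}{2\pi n^{3/2}}-\frac{\log(1/\epsilon)}{2^l}.
\end{equation}
\end{prop}

We prepare for the proof with two lemmas. The first removes the singularity of $g$ at $0$ while keeping control of the sign of its Fourier transform. The characters of $\Gamma$ are the functions $\chi_{\xi,m}(x+iy)=e^{i(\xi x+my)}$ for $\xi\in\R$ and $m\in\Z$.

\begin{lemma}\label{lem-smooth}
For $0<\epsilon\leq1$ there are a function $g_\epsilon:\Gamma\to\R$ and a finite positive measure $\mu$ on $\widehat\Gamma$ such that

\smallskip
\textnormal{(1)} $g_\epsilon(w)\geq g(w)$ for all $w$, with equality when $\|w\|\geq2\epsilon$;

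\smallskip
\textnormal{(2)} $g_\epsilon(0)=\log\epsilon$; and

\smallskip
\textnormal{(3)} for all $w$ we have
\[
0\leq g_\epsilon(w)-\frac{|\re w|}2+\int\re\chi(w)\,d\mu(\chi)\leq\frac\epsilon2.
\]
\end{lemma}

\begin{proof}
We view $g$ as a periodic function on $\C$. Let $U:=\epsilon(e^{is}+e^{it})$, where $s$ and $t$ are independent and uniformly distributed in $[0,2\pi]$, and define $g_\epsilon(w):=\E\,g(w+U)$. If $w_0$ is a point of $2\pi i\Z$ nearest to $w$, then $g(w+U)-\log|w-w_0+U|$ is bounded, and Jensen's formula gives $\E\log|w-w_0+U|\geq\log\epsilon$. So $g(w+U)$ is integrable.

The function $g$ is subharmonic, and it is harmonic off $2\pi i\Z$. The distribution of $U$ is invariant under rotation, and $|U|<2\epsilon$ almost surely. This gives (1). The function $g(w)-\log|w|$ is harmonic for $|w|<2\pi$ and vanishes at $0$, so $g_\epsilon(0)=\E\log|U|=\log\epsilon$, which is (2).

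For (3), we write $w=x+iy$ and set $k_r(w):=\log\big|1-re^{-|x|+iy}\big|$ for $0<r\leq1$. When $r<1$ we have the absolutely convergent expansion
\[
k_r(w)=-\sum_{m=1}^\infty\frac{r^m}me^{-m|x|}\cos my
=-\sum_{m=1}^\infty\frac{r^m}\pi\int_\R\frac{\re\chi_{\xi,m}(w)}{\xi^2+m^2}\,d\xi.
\]
The number $\E\,\chi_{\xi,m}(\epsilon e^{is})$ is real, by symmetry, so its square $\kappa(\xi,m):=\E\,\chi_{\xi,m}(U)$ is non-negative. Averaging the expansion gives
\begin{equation}\label{eq-abel}
\E\,k_r(w+U)=-\sum_{m=1}^\infty\frac{r^m}\pi\int_\R\re\chi_{\xi,m}(w)\frac{\kappa(\xi,m)}{\xi^2+m^2}\,d\xi.
\end{equation}
Since $\frac12|1-\zeta|\leq|1-r\zeta|\leq2$ for $|\zeta|\leq1$, the dominated convergence theorem shows that the left side of \eqref{eq-abel} tends to $\E\,k_1(w+U)$ as $r\to1$. Let $\mu$ be the measure on $\R\times\{1,2,\dots\}$ with density $\kappa(\xi,m)/(\pi(\xi^2+m^2))$. Taking $w=0$ in \eqref{eq-abel} and using monotone convergence shows that $\mu$ is finite. We can therefore let $r\to1$ for every $w$, and \eqref{defg} gives
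\[
g_\epsilon(w)=\frac12\,\E|x+\re U|-\int\re\chi(w)\,d\mu(\chi).
\]
Finally, $\re U$ has mean $0$ and variance $\epsilon^2$, so $|x|\leq\E|x+\re U|\leq|x|+\epsilon$.
\end{proof}

The second lemma compares two random elements of $\Gamma$. We set $X:=z_S$, where $S$ is chosen uniformly from all subsets of $[n]$. To define $Y$, we choose $I$ uniformly from the subsets of $[n]$ with $l$ elements, choose $S$ and $T$ uniformly and independently from the subsets of $I$, and set $Y:=z_S-z_T$.

\begin{lemma}\label{lem-compare}
Suppose that $1\leq l\leq n/2$. Then

\smallskip
\textnormal{(1)} $\E\,\chi(Y)\geq|\E\,\chi(X)|^{2l/n}\geq|\E\,\chi(X)|$ for every $\chi\in\widehat\Gamma$; and

\smallskip
\textnormal{(2)} $\E|\re X|-\E|\re Y|\geq(n-2l)h/(\pi n^{3/2})$.
\end{lemma}

\begin{proof}
(1) Put $c_i:=\frac12|1+\chi(z_i)|$, which lies in $[0,1]$. Then
\[
|\E\,\chi(X)|=\prod_{i=1}^nc_i\quad\text{and}\quad\E\,\chi(Y)=\binom nl^{-1}\sum_{|I|=l}\ \prod_{i\in I}c_i^2.
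\]
Each $i$ belongs to a proportion $l/n$ of the sets $I$, so the inequality of the arithmetic and geometric means gives $\E\,\chi(Y)\geq\prod_ic_i^{2l/n}$. The second inequality holds because $2l/n\leq1$.

\smallskip
(2) Write $a:=2l/n$ and
\[
\phi(\xi):=|\E\,\chi_{\xi,0}(X)|=\prod_{i=1}^n|\cos(\xi x_i/2)|.
\]
The identity $|t|=\frac2\pi\int_0^\infty(1-\cos\xi t)\xi^{-2}\,d\xi$ and part (1) give
\begin{equation}\label{eq-gain}
\E|\re X|-\E|\re Y|\geq\frac2\pi\int_0^\infty\frac{\phi(\xi)^a-\phi(\xi)}{\xi^2}\,d\xi,
\end{equation}
in which the integrand is non-negative.

Let $\sigma:=(\sum_ix_i^2)^{1/2}$. The Cauchy--Schwarz inequality gives $\sigma\geq2h/\sqrt n>0$. We consider $\xi=2u/\sigma$ with $0<u<\pi/2$. For $|t|<\pi/2$ we have $-\log\cos t=\sum_{j\geq1}b_jt^{2j}$, where $b_1=\frac12$ and every $b_j$ is positive. Since $\sum_i(x_i/\sigma)^{2j}\leq1$, with equality for $j=1$, we deduce that
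\[
\frac{u^2}2\leq-\log\phi(\xi)\leq-\log\cos u.
\]
Now $e^t-1\geq t$ gives
\[
\phi(\xi)^a-\phi(\xi)\geq(1-a)\,\phi(\xi)\log\frac1{\phi(\xi)}\geq(1-a)\frac{u^2}2\cos u.
\]
Since $\xi^{-2}\,d\xi=\frac\sigma2u^{-2}\,du$, the right side of \eqref{eq-gain} is at least
\[
\frac{(1-a)\sigma}{2\pi}\int_0^{\pi/2}\cos u\,du=\frac{(1-a)\sigma}{2\pi}\geq\frac{(n-2l)h}{\pi n^{3/2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
We begin with $X$. Since $2\epsilon\leq\delta$, Lemma~\ref{lem-smooth}(1) gives $g_\epsilon(z_S)=g(z_S)$ for every proper $S$. The real parts of $z_S$ and $z_{[n]\setminus S}$ cancel, so \eqref{defR} and \eqref{defg} show that these values have sum $\log R$. The two remaining subsets have $z_S=0$. Thus
\begin{equation}\label{eq-X}
\E\,g_\epsilon(X)=2^{-n}(\log R+2\log\epsilon).
\end{equation}

Next we look at $Y$. The triples $(I,S,T)$ are equally likely, and $S=T$ with probability $2^{-l}$. Let
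\[
P:=\prod_{|I|=l}\ \prod_{S,T\subset I,\ S\neq T}\big(1-\lambda_S\lambda_T^{-1}\big).
\]
This is an algebraic integer because the $\lambda_i$ are units. It is rational because it is symmetric in the $\lambda_i$, and it is non-zero because $A$ is dissociated and $l<n$. So $|P|\geq1$. The real parts of $z_S-z_T$ and $z_T-z_S$ cancel, so the sum of $g(z_S-z_T)$ over the triples with $S\neq T$ is $\log|P|\geq0$. Parts (1) and (2) of Lemma~\ref{lem-smooth} now give
\begin{equation}\label{eq-Y}
\E\,g_\epsilon(Y)\geq2^{-l}\log\epsilon.
\end{equation}

To compare the two averages, we use Lemma~\ref{lem-smooth}(3) and then both parts of Lemma~\ref{lem-compare}:
\begin{align*}
\E\,g_\epsilon(X)-\E\,g_\epsilon(Y)
&\geq\frac{\E|\re X|-\E|\re Y|}2-\frac\epsilon2+\int\big(\E\,\chi(Y)-\re\E\,\chi(X)\big)\,d\mu(\chi)\\
&\geq\frac{(n-2l)h}{2\pi n^{3/2}}-\frac\epsilon2.
\end{align*}
Together with \eqref{eq-X} and \eqref{eq-Y}, this gives
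\[
\frac{\log R}{2^n}\geq\frac{(n-2l)h}{2\pi n^{3/2}}-\frac{\log(1/\epsilon)}{2^l}+\Big(\frac{2\log(1/\epsilon)}{2^n}-\frac\epsilon2\Big).
\]
The term in parentheses is positive because $\epsilon\leq2^{-n}$, and \eqref{eq-main} follows.
\end{proof}

\begin{thm}\label{thm-torsion}
Suppose that $n\geq3$ and that $A\in SL_n(\Z)$ is dissociated. Let $R$ be the order of the torsion subgroup of $H_*(M_A;\Z)$. Then for every integer $l$ with $1\leq l\leq n/2$ we have
\[
\frac{n-2l}{2\pi n^{3/2}}-\frac{3(D+1)}{2^l}\leq\frac{\log R}{2^nh}\leq3.
\]
\end{thm}

\begin{proof}
Put $B:=\log2+h/2$, so that $B\leq3h$ by Lemma~\ref{lem-smyth}. The conjugates of $\lambda_S$ have the form $\lambda_T$, so Lemma~\ref{lem-liouville} with $b=h$ gives $\delta\geq e^{-DB}$. Since $e^{-B}\leq\frac12$ and $D\geq n$, the number $\epsilon:=e^{-(D+1)B}$ satisfies the hypothesis of Proposition~\ref{prop-main}, and the lower bound follows. For the upper bound, $\log R$ is the sum of $g(z_S)$ over the proper $S$, and each term is at most $B$.
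\end{proof}

\section{Cappell--Shaneson matrices of large size}

We now suppose that $n\geq4$ and that $A\in SL_n(\Z)$ is a Cappell--Shaneson matrix. By Lemma~\ref{lem-mod2}, the results of the previous section apply to $A$. To make the conclusions explicit we use the inequalities
\begin{align}
19(n+1)n^{3/2}&<2^{n/2}\quad\text{for $n\geq35$,}\label{num1}\\
19n^{7/2}&<2^{n/2}\quad\text{for $n\geq50$, and}\label{num2}\\
19n^{\log_2(n+1)+7/2}&<2^{n/2}\quad\text{for $n\geq200$.}\label{num3}
\end{align}
At the three starting values, the logarithms to base $2$ of the left sides are less than $17.2$, $24.1$ and $90$ respectively. From there on their derivatives are less than $\frac12$, so the inequalities persist.

\begin{thm}\label{thm-CS}
Suppose that $n\geq4$ and that $A\in SL_n(\Z)$ is a Cappell--Shaneson matrix.

\smallskip
\textnormal{(1)} The Galois group $G$ of the characteristic polynomial satisfies
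\[
|G|+1\geq D+1\geq\frac{2^{n/2}}{19\,n^{3/2}}.
\]

\smallskip
\textnormal{(2)} If $n\geq35$, then there is a proper subset $S$ of $[n]$ such that
\[
0<\|\log\lambda_S\|\leq2\exp\Big(-\frac{2^{n/2}h}{2\pi n^{3/2}}\Big).
\]
\end{thm}

\begin{proof}
Choose $l$ so that $n-2l$ is $2$ or $3$. In both cases $(n-2l)2^l\geq2^{n/2}$. Since $\log R=0$, Theorem~\ref{thm-torsion} gives $D+1\geq2^{n/2}/(6\pi n^{3/2})$, and (1) follows because $6\pi<19$.

For (2), we apply Proposition~\ref{prop-main} with $\epsilon:=\min(\delta/2,2^{-n})$, and find that
\[
\log(1/\epsilon)\geq\frac{2^{n/2}h}{2\pi n^{3/2}}.
\]
By \eqref{num1} and Lemma~\ref{lem-smyth}, the right side is greater than $3nh$, and hence greater than $n\log2$. So $\epsilon\neq2^{-n}$, and we must have $\delta=2\epsilon$.
\end{proof}

The first corollary gives three classes of Galois groups which do not occur. Only part (3) depends on the classification of finite simple groups.

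\begin{cor}\label{cor-galois}
Let $f$ be the characteristic polynomial of a Cappell--Shaneson matrix in $SL_n(\Z)$.

\smallskip
\textnormal{(1)} If $n\geq35$, then the field $\Q[x]/(f)$ is not normal over $\Q$.

\smallskip
\textnormal{(2)} If $n$ has a prime factor greater than $47$, then $f$ is not solvable by radicals.

\smallskip
\textnormal{(3)} If $n\geq200$ and $G$ is primitive, then $G$ is $A_n$ or $S_n$. In particular, this holds when $n$ is a prime greater than $200$.
\end{cor}

\begin{proof}
(1) If the field is normal, then $|G|=n$, and Theorem~\ref{thm-CS}(1) contradicts \eqref{num1}.

\smallskip
(2) Suppose that $G$ is solvable and that a prime $p\geq53$ divides $n$. Choose a maximal chain of subgroups from $G$ down to the stabiliser of a root. It contains consecutive terms $G'>G''$ whose index $b:=[G':G'']$ is divisible by $p$. The group $H$ induced by $G'$ on $G'/G''$ is primitive and solvable. So $b=p^j$ for some $j\geq 1$ and $H$ embeds in $AGL_j(p)$, whence $|H|<b^{j+1}$. We have
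\begin{equation}\label{eq-b}
19b^{j+5/2}<2^{b/2},
\end{equation}
by \eqref{num2} if $j=1$, and by \eqref{num3} if $j\geq2$.

Put $m:=[G:G']$, and let $K$ be the group induced by $G$ on the $mb$ cosets of $G''$. The kernel of the action of $K$ on $G/G'$ embeds in $H^m$. The image is a solvable subgroup of $S_m$, and Dixon proved that such a group has order at most $24^{(m-1)/3}$ \cite{D}. Thus $|K|+1\leq b^{(j+1)m}3^{m-1}$. Since $m^{3/2}\leq3^{m-1}$, we deduce from \eqref{eq-b} that
\[
19(mb)^{3/2}(|K|+1)\leq19b^{j+5/2}\big(9b^{j+1}\big)^{m-1}<2^{mb/2}.
\]
But the cosets of $G''$ correspond to the blocks of a $G$-invariant partition of the roots. So Lemma~\ref{lem-blocks} gives a Cappell--Shaneson matrix in $SL_{mb}(\Z)$ whose Galois group has order at most $|K|$, and this contradicts Theorem~\ref{thm-CS}(1).

\smallskip
(3) By Lemma~\ref{lem-mod2}, $G$ contains an $n$-cycle. The primitive groups with this property are listed in \cite{J}. Apart from $A_n$, $S_n$ and groups of degree $11$ or $23$, they are subgroups of $AGL_1(n)$ with $n$ prime, or subgroups of $P\Gamma L_d(q)$ with $n=(q^d-1)/(q-1)$. In the first case $|G|<n^2$. In the second case $d\leq\log_2(n+1)$. An element of $PGL_d(q)$ is determined by its effect on a projective frame of $d+1$ points, and the field has fewer than $n$ automorphisms, so $|G|<n^{d+2}$. Either way $|G|+1\leq n^{\log_2(n+1)+2}$, and Theorem~\ref{thm-CS}(1) contradicts \eqref{num3}.
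\end{proof}

The second corollary makes no assumption about the Galois group.

\begin{cor}\label{cor-pisot}
If $n\geq50$, then a Cappell--Shaneson matrix in $SL_n(\Z)$ has at least two eigenvalues outside the unit circle and at least two inside.
\end{cor}

\begin{proof}
Since $h>0$, there is at least one eigenvalue on each side. Suppose that $\lambda_1$ is alone on its side. If $S$ is proper, then one of $S$ and $[n]\setminus S$ omits $1$, and the $x_i$ for $i$ in that set do not change sign. Thus $\delta\geq\min_i|x_i|$.

Fix $i$, and let $\alpha:=\lambda_i\overline{\lambda_i}$. This is either $\lambda_i^2$ or $\lambda_S$ for a set $S$ with two elements. So $\alpha$ is a unit of degree at most $n^2/2$, and $\alpha\neq1$ as in the proof of Lemma~\ref{lem-smyth}. Lemma~\ref{lem-liouville} with $b=2h$ and Lemma~\ref{lem-smyth} give
\[
2|x_i|=\|\log\alpha\|\geq\exp\big(-\tfrac74n^2h\big).
\]
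Comparing this with Theorem~\ref{thm-CS}(2), we find that
\[
\frac{2^{n/2}}{2\pi n^{3/2}}\leq\frac74n^2+\frac{\log4}h\leq2n^2,
\]
which contradicts \eqref{num2}.
\end{proof}

\begin{remark}\label{rem-limit}
If $G=S_n$, then $D=\binom n{\lfloor n/2\rfloor}$, which has order of magnitude $2^n/\sqrt n$. Lemma~\ref{lem-liouville} then gives only $\delta\geq e^{-3Dh}$, and this is compatible with Theorem~\ref{thm-CS}(2). The exponent $n/2$ in our results comes from the requirement $l\leq n/2$ in Lemma~\ref{lem-compare}. We do not know how to rule out a subproduct so close to $1$ when $G=S_n$, and this is why Cappell's question remains open.
\end{remark}

We finish with examples which show that some lower bound on $n$ is needed in the corollaries, and that \eqref{defCS} can fail by a very wide margin.

\begin{examples}
(1) For $n=3$, condition \eqref{defCS} says only that $f(1)=\pm1$. So the companion matrices of $x^3+x^2-2x-1$ and $x^3-x-1$ are Cappell--Shaneson matrices. The first polynomial defines the cyclic cubic field $\Q(\cos(2\pi/7))$, and the second has just one root outside the unit circle.

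\smallskip
(2) Suppose that $n$ is an odd prime and that $A\in SL_n(\Z)$ has an irreducible characteristic polynomial. We claim that $A$ is dissociated. Let $V$ be the subspace of $\Q^n$ spanned by the integer vectors $v$ such that $\prod_i\lambda_i^{v_i}=1$. It contains $e:=(1,\dots,1)$ and is invariant under $G$. Since $G$ is transitive and $n$ is prime, $G$ contains an $n$-cycle, and this acts irreducibly on $\Q^n/\Q e$. So $V$ is $\Q e$ or $\Q^n$. In the second case $\lambda_1$ would be a root of unity of odd degree greater than $1$, which is impossible. Thus $V=\Q e$, and the claim follows.

\smallskip
(3) Suppose in addition that $n\geq101$ and that the characteristic polynomial is solvable by radicals. For instance, $A$ could be multiplication by any unit $\lambda\neq1$ of norm $1$ on the ring of integers of a cyclic field of degree $n$. Then $G$ embeds in $AGL_1(n)$, so $D+1\leq n^2$. For $l:=\lfloor n/4\rfloor$ we have $2^l\geq24\pi n^{5/2}$, and Theorem~\ref{thm-torsion} gives
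\[
\frac{2^nh}{8\pi\sqrt n}\leq\log R\leq3\cdot2^nh.
\]
In particular, the torsion subgroup of $H_*(M_A;\Z)$ has more than $\exp\big(2^n/(90\sqrt n)\big)$ elements.
\end{examples}

\end{document}
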